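\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\let\eps=\varepsilon
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tri}{\triangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[Triangles and quasirandomness without regularity]{Triangles and quasirandomness without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher and Schacht proved that a graph is \emph{quasirandom} if, for any two vertex sets $A$ and $B$, it has about the expected number of triangles with one vertex in~$A$ and another in~$B$. They deduced that $(K_3,F^\tri)$ is a \emph{forcing pair} whenever $(K_2,F)$ is, where~$F^\tri$ has a triangle built on each edge of $F$. The earlier proofs pass through a regularity lemma or through the compactness of the space of graphons.

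We give a short elementary proof that needs neither. It averages one inequality for the logarithm over the triangles of the given graph. The resulting bounds are polynomial in both the error and the density, which answers a question of Reiher and Schacht.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of quasirandom graphs goes back to Thomason~\cite{Th87} and to Chung, Graham, and Wilson~\cite{CGW89}. It asks which properties of the random graph $G(n,p)$ guarantee that the edges of a graph are evenly spread in the following sense.

\begin{dfn}
Let $p\in(0,1]$ and $\eps>0$. A graph $G=(V,E)$ is \emph{$(\eps,p)$-quasirandom} if
\[
	e_G(A,B)=p\,|A|\,|B|\pm\eps\,|V|^2
\]
for all $A,B\subseteq V$, where $e_G(A,B)$ counts the pairs $(x,y)\in A\times B$ with $xy\in E$.
\end{dfn}

Some of these properties involve just two subgraph counts. Write $t(F,G)$ for the proportion of maps $V(F)\to V(G)$ that are homomorphisms. A pair $(F_1,F_2)$ is \emph{forcing} if for all $p\in(0,1]$ and $\eps>0$ one can find $\delta>0$ such that every graph $G$ with
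\begin{equation}\label{eq:forcing}
	t(F_1,G)\ge(1-\delta)p^{e(F_1)}
	\qquad\text{and}\qquad
	t(F_2,G)\le(1+\delta)p^{e(F_2)}
\end{equation}
is $(\eps,p)$-quasirandom. It is classical that $(K_2,C_4)$ is forcing and that $(K_2,K_3)$ is not~\cite{CGW89}. On the other hand, Simonovits and S\'os~\cite{SiSo97} showed that a graph is quasirandom once it has the expected number of triangles inside every vertex set. Conlon, H\`an, Person, and Schacht~\cite{CHPS} used this to find a forcing pair containing $K_3$.

For $A,B,C\subseteq V$ let $\tri(A,B,C)$ be the number of triples in $A\times B\times C$ that span a triangle. Reiher and Schacht~\cite[Theorem~1.2]{RS} discovered that it suffices to prescribe the location of two of the three vertices. We prove their theorem with an explicit constant.

\begin{thm}\label{thm:2sets}
Let $p,\eps\in(0,1]$ and $\eta=p^{24}\eps^2/36$. If a graph $G=(V,E)$ satisfies
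\begin{equation}\label{eq:2sets}
	\tri(A,B,V)=p^3\,|A|\,|B|\,|V|\pm\eta\,|V|^3
\end{equation}
for all $A,B\subseteq V$, then it is $(\eps,p)$-quasirandom.
\end{thm}

The proof in~\cite{RS} applies Szemer\'edi's regularity lemma and then studies extremal entries of the reduced matrix. It needs $\eta^{-1}$ to be of tower type. An exponential bound suggested by L.~M.~Lov\'asz is sketched in~\cite[Section~5]{RS}, where it is also asked whether $\eta$ can be polynomial in $\eps$ and $p$. Theorem~\ref{thm:2sets} shows that it can.

Given a graph $F$, form $F^\tri$ by adding, for each edge of $F$, a new vertex adjacent to both of its ends. The two results on forcing pairs in~\cite{RS} follow quickly from Theorem~\ref{thm:2sets}.

\begin{cor}\label{cor:F}
The pair $(K_3,F^\tri)$ is forcing for every graph $F$ such that $(K_2,F)$ is forcing.
\end{cor}

\begin{cor}\label{cor:C4}
The graphs $K_3$ and $C_4^\tri$ form a forcing pair.
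\end{cor}

Two further proofs of the qualitative form of Theorem~\ref{thm:2sets} are known to us, both in the language of graphons. Hubai, Kr\'al', Parczyk, and Person~\cite{HKPP} extended the extremal argument to larger cliques. The simplest earlier proof, and the one closest to ours, is due to Li and Liu~\cite{LL}. They first use compactness and the counting lemma to pass to a limit graphon $W$ whose edge-rooted triangle density is constant. Comparing the triangle distribution of $W$ with the uniform measure by means of relative entropy, they find that $\log W(x,y)+\log W(x,z)+\log W(y,z)$ is constant. A Hoeffding decomposition then shows that $W$ is constant. Their stability version assumes that $W$ is bounded away from zero, so it does not apply to the adjacency function of a graph.

We share with~\cite{LL} the idea of taking logarithms and then considering the second moment of a sum over the three edges. Behind it lies the classical principle that a distribution of product form is determined by the corresponding marginals (see, e.g.,~\cite{Cs75}). The new point is the choice of the two objects to be compared, \emph{both of which live on the triangles of $G$}. We weight each triangle once by the constant $p^6$ and once by the product of the codegree densities of its three edges. By~\eqref{eq:2sets} these two weightings put almost the same total weight on a typical edge, and this forces most edges to have codegree density close to $p^2$. Since the logarithm is only ever applied to codegrees, the zeros of the adjacency function do no harm, and no partition or limit object is needed. Apart from averaging, the proof uses the mean value theorem and one application of the Cauchy--Schwarz inequality.

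\subsection*{Organisation}
Section~\ref{sec:2sets} contains the whole proof of Theorem~\ref{thm:2sets}. The corollaries are derived in Section~\ref{sec:forcing}, and Section~\ref{sec:conc} discusses graphons, larger cliques, and the bounds.

\section{The two sets condition}\label{sec:2sets}

Let $G=(V,E)$ satisfy the hypothesis of Theorem~\ref{thm:2sets}, and let $g\colon V^2\to\{0,1\}$ be its adjacency function. The symbol $\EE$ denotes the average over independent, uniformly chosen vertices. A subscript, if present, lists the vertices being averaged. Define three symmetric functions from $V^2$ to $[0,1]$ by
\[
	k(x,y)=\EE_z\,g(x,z)g(y,z)\,,\qquad
	u=gk\,,\qquad
	w(x,y)=\EE_z\,u(x,z)u(y,z)\,.
\]
Thus $k$ is the codegree density, $u(x,y)$ is the density of triangles on the pair $xy$, and $u\le g$ implies $w\le k$. In this notation~\eqref{eq:2sets} says that
\begin{equation}\label{eq:cut}
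	\big|\EE\,\one_A(x)\one_B(y)\big(u(x,y)-p^3\big)\big|\le\eta
	\qquad\text{for all }A,B\subseteq V\,.
\end{equation}
Our aim is to show that $u$ is close to $p^2g$. We begin with two standard consequences of~\eqref{eq:cut}.

\begin{fact}\label{fact:count}
For all $a,b\colon V\to[-1,1]$ we have
\begin{equation}\label{eq:ab}
	\big|\EE\,a(x)b(y)\big(u(x,y)-p^3\big)\big|\le4\eta\,.
\end{equation}
Moreover, $\EE\,|w-p^6|\le8\eta$.
\end{fact}

\begin{proof}
By bilinearity it suffices to check~\eqref{eq:ab} when $a$ and $b$ take values in $\{-1,1\}$. Each of them is then a difference of two indicator functions, and~\eqref{eq:cut} applies. Next, if $\sigma$ is the sign of $w-p^6$, then
\[
	\EE\,|w-p^6|=\EE\,\sigma(x,y)u(x,z)\big(u(y,z)-p^3\big)+p^3\,\EE\,\sigma(x,y)\big(u(x,z)-p^3\big)\,.
\]
Apply~\eqref{eq:ab} to the first term for each fixed $x$, and to the second for each fixed $y$.
\end{proof}

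For $s,t\in(0,1]$ the mean value theorem gives $s-t=\xi\log(s/t)$ for some $\xi$ between $s$ and~$t$. Since $st\le\xi\le1$, we have
\begin{equation}\label{eq:log}
	st\,|\log(s/t)|\le|s-t|\le|\log(s/t)|\,.
\end{equation}
Set $\ell=\log(k/p^2)$ on the pairs with $u>0$, and $\ell=0$ on all other pairs. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
We have $\EE[uw\ell^2]\le16p^{-8}\eta$.
\end{lemma}

\begin{proof}
Put $h=u\ell$. The first inequality in~\eqref{eq:log}, with $s=k$ and $t=p^2$, shows that $|h|\le p^{-2}$. For $x,y,z\in V$ let
\begin{align*}
	T&=g(x,y)\,g(x,z)\,g(y,z)\,,\\
	S&=u(x,y)\,u(x,z)\,u(y,z)\,,\\
	L&=\ell(x,y)+\ell(x,z)+\ell(y,z)\,.
\end{align*}
Then
\begin{equation}\label{eq:key}
	p^6SL^2\le(S-p^6T)L\,.
\end{equation}
Indeed, $S=sT$ for $s=k(x,y)k(x,z)k(y,z)$, so both sides vanish unless $xyz$ is a triangle. For a triangle we have $s>0$ and $L=\log(s/p^6)$. As $L$ has the same sign as $s-p^6$, the claim follows by multiplying the first inequality in~\eqref{eq:log}, for $t=p^6$, by $T|L|$.

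We now average~\eqref{eq:key}. Since $\EE_zS=u(x,y)w(x,y)$ and $\EE_zT=u(x,y)$, symmetry and Fact~\ref{fact:count} give
\[
	\EE\big[(S-p^6T)L\big]=3\,\EE\big[h\,(w-p^6)\big]\le24p^{-2}\eta\,.
\]
On the other side, expanding the square yields
\[
	\EE[SL^2]=3\,\EE[uw\ell^2]+6\,\EE\,h(x,y)h(x,z)u(y,z)\,.
\]
The last average is almost nonnegative. For each fixed $x$, inequality~\eqref{eq:ab} with $a=b=p^2h(x,\cdot)$ shows that
\[
	\EE_{y,z}\,h(x,y)h(x,z)u(y,z)\ge p^3\big(\EE_y\,h(x,y)\big)^2-4p^{-4}\eta\ge-4p^{-4}\eta\,.
\]
Altogether $p^6\big(3\,\EE[uw\ell^2]-24p^{-4}\eta\big)\le24p^{-2}\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2sets}]
Let $f=|u-p^2g|=g\,|k-p^2|$, and note that $f\le1$. We have
\[
	(wf)^2\le uw\ell^2
\]
on every pair. Where $u>0$, this follows from $gw\le gk=u$ and $|k-p^2|\le|\ell|$. Where $u=0$, we have $gw=0$ and both sides vanish. Hence the Cauchy--Schwarz inequality, Lemma~\ref{lem:key}, and Fact~\ref{fact:count} give
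\[
	p^6\,\EE f\le\EE[wf]+\EE\,|w-p^6|\le4p^{-4}\sqrt\eta+8\eta\,.
\]
Finally, $p^2(g-p)=(u-p^3)-(u-p^2g)$. Using~\eqref{eq:cut} and $\sqrt\eta\le1/6$ we obtain, for all $A,B\subseteq V$,
\[
	\frac{\big|e_G(A,B)-p\,|A|\,|B|\big|}{|V|^2}
	\le\frac{\eta+\EE f}{p^2}
	\le\frac{4\sqrt\eta+9\eta}{p^{12}}
	\le\frac{6\sqrt\eta}{p^{12}}=\eps\,.\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{sec:forcing}

As in~\cite{RS}, we apply the forcing property of $(K_2,F)$ to the weighted graph $u$. The usual random rounding turns $u$ into an ordinary graph, so graphons are not needed here either.

\begin{proof}[Proof of Corollary~\ref{cor:F}]
Given $p,\eps\in(0,1]$, let $\eta$ be as in Theorem~\ref{thm:2sets}. Choose $\delta>0$ so that $2\delta$ witnesses the forcing property of $(K_2,F)$ for density $p^3$ and error~$\eta$. Suppose that $G=(V,E)$ satisfies~\eqref{eq:forcing} for the pair $(K_3,F^\tri)$, and define $u$ as in Section~\ref{sec:2sets}. For a graph $J$ write $t(J,u)=\EE\prod_{ij\in E(J)}u(x_i,x_j)$. Averaging over the new vertices of $J^\tri$ first shows that $t(J^\tri,G)=t(J,u)$. Therefore
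\[
	t(K_2,u)\ge(1-\delta)p^3
	\qquad\text{and}\qquad
	t(F,u)\le(1+\delta)p^{3e(F)}\,.
\]

Let $H_N$ be the random graph on $V\times[N]$ in which distinct vertices $(x,i)$ and $(y,j)$ are joined independently with probability $u(x,y)$. Keep $G$ fixed and let $N\to\infty$. For a fixed graph $J$, all but an $O(1/N)$ fraction of the maps $V(J)\to V\times[N]$ are injective, and all but an $O(1/N)$ fraction of the pairs of such maps have disjoint images. So $t(J,H_N)$ has mean $t(J,u)+O(1/N)$ and variance $O(1/N)$, and it tends to $t(J,u)$ in probability. For the same reason, for all $A,B\subseteq V$,
\[
	\frac{e_{H_N}(A\times[N],B\times[N])}{|V|^2N^2}\longrightarrow\EE\,\one_A(x)\one_B(y)u(x,y)
\]
in probability. By the first limit for $J=K_2$ and $J=F$, and by the choice of $\delta$, the graph~$H_N$ is $(\eta,p^3)$-quasirandom with probability tending to~$1$. The second limit now yields~\eqref{eq:cut}, and $G$ is $(\eps,p)$-quasirandom by Theorem~\ref{thm:2sets}.
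\end{proof}

Corollary~\ref{cor:C4} is the case $F=C_4$, because $(K_2,C_4)$ is forcing~\cite{CGW89}.

\section{Concluding Remarks}\label{sec:conc}

We end with three comments on the scope of the argument.

\begin{itemize}
\item The computations in Section~\ref{sec:2sets} remain valid when $g$ takes values in $[0,1]$. Applied to a graphon $g$ with $u=p^3$ almost everywhere, and with $\eta=0$, they give $u=p^2g$ and hence $g=p$ almost everywhere. This is the analytic statement~\cite[Theorem~4.2]{RS}.

\item Li and Liu~\cite{LL} proved the qualitative two sets theorem for every clique. Our argument gives polynomial bounds there too. Let $r\ge3$, $m=\binom r2$, and $\eta\le1$. Suppose that for all $A,B\subseteq V$ the number of tuples in $A\times B\times V^{r-2}$ spanning a~$K_r$ is $p^m|A||B||V|^{r-2}\pm\eta|V|^r$. Then $G$ is $(8mp^{-2m^2}\sqrt\eta,p)$-quasirandom.

To see this, let $k(x_1,x_2)$ be the average over $x_3,\dots,x_r$ of the product of $g(x_i,x_j)$ over all pairs other than $\{1,2\}$. Put $u=gk$, and define $w$ like $k$ with $u$ in place of~$g$. With $q=p^{m-1}$, replace $p^2$, $p^3$, $p^6$ in Section~\ref{sec:2sets} by $q$, $p^m$, $q^m$, and form $T$, $S$, $L$ over all $m$ pairs. As in Fact~\ref{fact:count}, we may exchange factors $u$ for~$p^m$ one at a time. This gives $\EE|w-q^m|\le4m\eta$. It also shows that each mixed term of $\EE[SL^2]$ is at least $-4mq^{-2}\eta$, since after the exchanges the term is a positive multiple of $\EE_x(\EE_yh)^2$ or of $(\EE h)^2$. Averaging~\eqref{eq:key} now yields
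\[
	q^m\big(\EE[uw\ell^2]-4m^2q^{-2}\eta\big)\le4mq^{-1}\eta\,,
\]
whence $\EE[uw\ell^2]\le9m^2q^{-2m}\eta$. The last step of the proof then bounds the discrepancy by $q^{-2m-1}(3m\sqrt\eta+4m\eta+\eta)\le8mp^{-2m^2}\sqrt\eta$.

\item We have not optimised the exponents. In the Simonovits--S\'os theorem the dependence on $\eps$ is linear for fixed $p$. This is due to Conlon, Fox, and Sudakov~\cite{CFS} for cliques and to Yue~\cite{Yue} for general graphs. Our proof loses a square root in the Cauchy--Schwarz inequality, and we do not know whether Theorem~\ref{thm:2sets} holds with $\eta=c\,p^C\eps$ for absolute constants $c,C>0$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{CGW89}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CFS}
D.~Conlon, J.~Fox, and B.~Sudakov, \emph{Hereditary quasirandomness without regularity}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018), 385--399.

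\bibitem{CHPS}
D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht, \emph{Weak quasi-randomness for uniform hypergraphs}, Random Structures Algorithms \textbf{40} (2012), 1--38.

\bibitem{Cs75}
I.~Csisz\'ar, \emph{$I$-divergence geometry of probability distributions and minimization problems}, Ann. Probab. \textbf{3} (1975), 146--158.

\bibitem{HKPP}
T.~Hubai, D.~Kr\'al', O.~Parczyk, and Y.~Person, \emph{More non-bipartite forcing pairs} (2019), arXiv:1906.04089.

\bibitem{LL}
H.~Li and X.~Liu, \emph{Forcing quasirandomness via rooted $F$-densities} (2026), arXiv:2608.08679.

\bibitem{RS}
Chr.~Reiher and M.~Schacht, \emph{Forcing quasirandomness with triangles}, Forum Math. Sigma \textbf{7} (2019), arXiv:1711.04754.

\bibitem{SiSo97}
M.~Simonovits and V.~T. S\'os, \emph{Hereditarily extended properties, quasi-random graphs and not necessarily induced subgraphs}, Combinatorica \textbf{17} (1997), 577--596.

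\bibitem{Th87}
A.~Thomason, \emph{Pseudorandom graphs}, Random graphs '85 (Pozna\'n, 1985), North-Holland, Amsterdam, 1987, pp.~307--331.

\bibitem{Yue}
J.~Yue, \emph{Linear hereditary quasirandomness} (2026), arXiv:2610.39317.

\end{thebibliography}

\end{document}
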